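\documentclass[leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\usepackage{cleveref}
\usepackage{thmtools}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}

\begin{document}
\title[Discreteness of quasiregular curves]{Quasiregular curves of small distortion are discrete precisely in low codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
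We determine the dimensions in which Reshetnyak's discreteness theorem extends to quasiregular curves $\R^n\supset\Omega\to\R^m$ of small distortion. If $m<2n$, it extends for every constant-coefficient calibration. If $m\ge 2n$, there are smooth non-constant Special Lagrangian curves of distortion arbitrarily close to one that vanish on a half-space. The positive result follows from a blow-down analysis of entire conformal curves and a rigidity theorem for calibrated cones.

We also prove that, for $3\le n\le m<2n$, non-constant curves of small distortion are locally injective unless $(n,m)=(4,7)$, where a coassociative cone is an exception. Without a restriction on the distortion, discreteness holds if and only if the calibration is simple.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background on quasiregular curves}
Let $2\le n\le m$ and let $\Omega\subset\R^n$ be a domain. A \emph{calibration} is, in this paper, a constant-coefficient form $\omega\in\Lambda^n\R^m$ whose maximum over orthonormal $n$-frames is one. Following Pankka \cite{Pan}, a continuous map $F\colon\Omega\to\R^m$ is a \emph{$K$-quasiregular $\omega$-curve} if
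\begin{equation}\label{eq:qr}
F\in W^{1,n}_{\mathrm{loc}}(\Omega,\R^m)
\quad\text{and}\quad
\|DF\|^n\le K\star F^*\omega
\quad\text{almost everywhere},
\end{equation}
where $\|\cdot\|$ is the operator norm. The case $m=n$ gives the quasiregular mappings. The case $K=1$ gives the \emph{conformal curves}, or Smith maps \cite{CKM}. They include holomorphic curves, for the symplectic form $\omega_{\mathrm{sym}}$, and conformal parametrizations of submanifolds in the geometries of Harvey and Lawson \cite{HL}. An example of the latter is the Special Lagrangian geometry of $\omega_{\SL}=\operatorname{Re}(dz_1\wedge\dots\wedge dz_n)$ on $\C^n$.

The topological theory of quasiregular mappings starts from Reshetnyak's theorem \cite{Res}: a non-constant quasiregular mapping is open and \emph{discrete}, that is, its fibers are discrete sets. If $n\ge3$ and $K$ is close to one, the mapping is even locally injective, by Gol'dshtein \cite{Gol} and Martio--Rickman--V\"ais\"al\"a \cite{MRV}. We ask when discreteness and local injectivity persist for curves.

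For $n=2$, the examples of Iwaniec--Verchota--Vogel \cite{IVV} and Rosay \cite{Ros} show that $\omega_{\mathrm{sym}}$-curves need not be discrete, even when $K$ is close to one. For $n\ge3$, the results on small distortion known to us are all positive. Heikkil\"a--Pankka--Prywes \cite{HPP} considered the sum of the volume forms on $\R^n\times\dots\times\R^n$, for which discreteness holds for small distortion and fails for large distortion. Ikonen--Pankka \cite{IP} proved stability near calibrations whose conformal curves are all M\"obius, a class which contains every calibration with $m\le n+2$. For general calibrations, the case $K=1$ was recently settled by Ikonen \cite{Iko26} and, between Riemannian manifolds, by Iliashenko \cite{Ili}: non-constant conformal curves have discrete fibers and discrete critical sets. These works leave open whether, for a general calibration and $n\ge3$, discreteness holds for some $K>1$.

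\subsection{Discreteness and the codimension}
The answer changes when the codimension reaches the dimension.

\begin{theorem}\label{thm:main}
Let $2\le n\le m$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $m<2n$, there is $K=K(n,m)>1$ such that, for every calibration $\omega\in\Lambda^n\R^m$, every non-constant $K$-quasiregular $\omega$-curve is discrete and has a differential of rank $n$ almost everywhere.
\item If $m\ge2n$, then for every $K>1$ there is a smooth $K$-quasiregular $\omega_{\SL}$-curve $\R^n\to\C^n\subset\R^m$ whose zero set is a closed half-space.
\end{enumerate}
\end{theorem}

The new cases are those with $n\ge3$. Part (b) shows that the theorems of \cite{Iko26,Ili} are not stable under perturbation of the distortion. Local injectivity has the same threshold, apart from one pair of dimensions.

\begin{theorem}\label{thm:injective}
Let $3\le n\le m<2n$ and $(n,m)\ne(4,7)$. There are $K,R>1$, depending only on $n$ and $m$, such that for every calibration $\omega\in\Lambda^n\R^m$, every non-constant $K$-quasiregular $\omega$-curve satisfies
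\begin{equation}\label{eq:qs}
0<\max_{|y-x|\le r}|F(y)-F(x)|\le2\min_{|y-x|=r}|F(y)-F(x)|
\quad\text{if $B_{Rr}(x)\subset\Omega$.}
\end{equation}
In particular, $F$ is locally injective, and it is injective if $\Omega=\R^n$. For every other pair $2\le n\le m$, there is a calibration for which local injectivity fails for all $K>1$.
\end{theorem}

For unrestricted distortion we have an answer for each individual calibration. Recall that a form is \emph{simple} if it is a product of one-forms.

\begin{theorem}\label{thm:simple}
All non-constant quasiregular $\omega$-curves are discrete if and only if the calibration $\omega$ is simple.
\end{theorem}

Every calibration is simple exactly when $m\le n+1$. Thus Reshetnyak's theorem, as a statement about all calibrations, holds for every distortion if $m\le n+1$, only for small distortion if $n+2\le m<2n$, and for no $K>1$ if $m\ge2n$.

The room in the distortion allows us to freeze coefficients, so no smoothness of the geometric data is needed.

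\begin{corollary}\label{cor:manifolds}
Let $M^n$ and $N^m$, with $2\le n\le m<2n$, be manifolds with continuous Riemannian metrics, where $M$ is connected and oriented. Let $\omega$ be a continuous $n$-form on $N$ of comass one at every point. Then every non-constant continuous map $F\in W^{1,n}_{\mathrm{loc}}(M,N)$ satisfying the inequality in \eqref{eq:qr} with $K<K(n,m)$ is discrete.
\end{corollary}

\subsection{Growth of entire curves as the obstruction}
Our starting point is the following theorem of Ikonen \cite{Iko25}: \emph{a Lipschitz conformal curve $\R^n\to\R^m$ is affine}. Its proof rescales the curve, uses a monotone growth quantity to show that the blow-down realizes a case of equality, and reads off the geometry from that equality. We apply this scheme to curves of arbitrary growth. The monotone quantity is now a growth exponent, and the cases of equality are planes and two kinds of calibrated cones.

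We call an entire conformal $\omega$-curve \emph{exponential} if $\|DF\|(x)=e^{x_n}$. Ikonen and Pankka found such a curve for $\omega_{\SL}$ \cite[Proposition 1.6]{IP}. These curves are the only possible obstruction to discreteness.

\begin{theorem}\label{thm:criterion}
Let $n\ge3$. The following are equivalent for a calibration $\omega\in\Lambda^n\R^m$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is no exponential $\omega$-curve.
\item Every entire conformal $\omega$-curve has polynomial growth.
\item There are $K,C>1$ such that every non-constant $K$-quasiregular $\omega$-curve satisfies $0<\diam F(2B)\le C\diam F(B)$ for all balls $B$ with $10B\subset\Omega$.
\end{enumerate}
If they hold, then for some $K>1$ every non-constant $K$-quasiregular $\omega$-curve is discrete and has a differential of rank $n$ almost everywhere.
\end{theorem}

The constants come from compactness and are not explicit. We do not decide whether discreteness can hold for an individual calibration that has an exponential curve.

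The counterexamples are elementary and come first, in \Cref{sec:examples}. The growth exponent is studied in \Cref{sec:convexity}, and the cones are excluded in low codimension in \Cref{sec:cones}. The remaining proofs are in \Cref{sec:proofs}.

\section{Curves with non-discrete fibers}\label{sec:examples}
Both constructions raise the frequency from layer to layer. This device goes back to Pli\'s \cite{Pli} and is also behind \cite{IVV,Ros}. In the first construction, the simple connectedness of $\SU(n)$ lets us change the frequency of the exponential curve of \cite{IP} at almost no cost in distortion.

\begin{proof}[Proof of \Cref{thm:main} (b)]
Write $x=(x',x_n)$ and let $z_0=e^{i\vartheta}n^{-1/2}(1,\dots,1)\in\C^n$. Choose a linear map $H$ from $\R^{n-1}$ onto the diagonal matrices in $\mathfrak{su}(n)$ with $|H(y)z_0|=|y|$. The map
\[
P(x)=H(x')z_0+x_nz_0
\]
sends the standard basis of $\R^n$ to a unitary basis of $\C^n$. We fix $\vartheta$ so that this basis has determinant one. Then $\|P\|^n=\star P^*\omega_{\SL}=1$.

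We have $e^{H(y)}=\prod_{a<n}\gamma_a(\lambda_a(y))$ for linear functions $\lambda_a$ and smooth loops $\gamma_a\colon\R/2\pi\mathbb Z\to\SU(n)$. Contracting each loop, we obtain a smooth map $\Gamma\colon\R^{n-1}\times[0,1]\to\SU(n)$, with bounded derivatives of every order, such that $\Gamma(y,s)=I$ for $s$ near $0$ and $\Gamma(y,s)=e^{H(y)}$ for $s$ near $1$.

Fix a large integer $J$. Let $g(x)=e^{J^3H(x')}$ for $x_n\ge1/J$. For $j\ge J$, let $p_j=(j+1)^3-j^3$ and
\[
g(x)=\Gamma\Bigl(p_jx',\frac1{x_n}-j\Bigr)e^{j^3H(x')}
\quad\text{for }\frac1{j+1}\le x_n\le\frac1j.
\]
Then $g$ is smooth in $\{x_n>0\}$. Choose a smooth function $u$ on $(0,\infty)$ such that $u'$ is non-increasing, $u(t)=-1/(2t^2)$ for $t\le1/(J+1)$, and $u'(t)=J^3$ for $t\ge1/J$. Define
\[
F(x)=e^{u(x_n)}g(x)z_0\quad\text{for $x_n>0$},
\qquad F(x)=0\quad\text{for $x_n\le0$}.
\]
Each derivative of $g$ is bounded by a polynomial in $1/x_n$, so $F$ is smooth in $\R^n$. Its zero set is $\{x_n\le0\}$.

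In the $j$th layer we have $u'=j^3+O(j^2)$ and $g^{-1}dg=j^3H(dx')+O(j^2)$, with constants independent of $J$. Hence
\[
DF=j^3e^{u}g\,\bigl(P+O(1/j)\bigr).
\]
For $x_n\ge1/J$, this holds with $j=J$ and no error term. The operator norm and $\omega_{\SL}$ are invariant under $\SU(n)$, so $F$ satisfies \eqref{eq:qr} with $K=1+O(1/J)$.
\end{proof}

\begin{remark}
The associative form restricts to $\omega_{\SL}$ on $\C^3\subset\R^7$. The Cayley form on $\C^4$ is $\SU(4)$-invariant and calibrates Special Lagrangian planes \cite{HL}. Thus the same maps are counterexamples in these two geometries.
\end{remark}

\begin{proof}[Proof of \Cref{thm:simple}]
If $\omega=\theta_1\wedge\dots\wedge\theta_n$, then $(\theta_1,\dots,\theta_n)\circ F$ is a quasiregular mapping, as observed in \cite{Pan}. It is non-constant whenever $F$ is, and Reshetnyak's theorem applies.

Suppose that $\omega$ is not simple. An $n$-form is simple if all its contractions with $n-2$ vectors are simple \cite{EM}. Hence there are $v_1,\dots,v_{n-2}\in\R^m$ and a linear map $L\colon\C^2\to\R^m$ which pulls $\omega(v_1,\dots,v_{n-2},\cdot,\cdot)$ back to $\omega_{\mathrm{sym}}$.

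Choose a smooth function $\chi$, supported in $(1/2,2)$, with $\sum_{j\in\mathbb Z}\chi(2^jt)^2=1$ for $t>0$. Let $\rho_j(t)=(2^{1-j}t)^{1/2}\chi(2^jt)$ and
\[
G(s,t)=\Bigl(\sum_{j\text{ even}}\rho_j(t)e^{-i2^js},\ \sum_{j\text{ odd}}\rho_j(t)e^{-i2^js}\Bigr)
\quad\text{for $t>0$.}
\]
Each sum has at most one non-zero term, and $2^j\rho_j$ and $\rho_j'$ are uniformly bounded. Setting $G(s,0)=0$ and $G(s,-t)=\overline{G(s,t)}$ therefore gives a Lipschitz map $\R^2\to\C^2$. For $t>0$,
\[
\star G^*\omega_{\mathrm{sym}}=\frac12\frac{d}{dt}\sum_j2^j\rho_j(t)^2=1,
\]
and $\star G^*\omega_{\mathrm{sym}}=1$ also for $t<0$ by symmetry. The Lipschitz map $F(x)=\sum_{i\le n-2}x_iv_i+LG(x_{n-1},x_n)$ satisfies $\star F^*\omega=1$ almost everywhere. It is thus a non-constant quasiregular $\omega$-curve, and it vanishes on a line.
\end{proof}

\section{A convexity lemma}\label{sec:convexity}
From now on $n\ge3$, unless stated otherwise. We use two groups of known facts.

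First, let $F$ be a $2$-quasiregular $\omega$-curve and $B$ a ball of radius $r$ with $2B\subset\Omega$. By \cite{Pan,OP}, there are $C,\gamma>0$, depending only on $\omega$, such that
\begin{align}
\int_B\|DF\|^n&\le Cr^{-n}\int_{2B}|F-p|^n
&&\text{for $p\in\R^m$},\label{eq:caccioppoli}\\
|F(x)-F(y)|^n&\le C\Bigl(\frac{|x-y|}{r}\Bigr)^{\gamma}\int_{2B}\|DF\|^n
&&\text{for $x,y\in B$}.\label{eq:holder}
\end{align}
Locally uniform limits of $K$-quasiregular $\omega$-curves are $K$-quasiregular \cite{Pan}. Consequently, a locally bounded sequence of $\omega$-curves with distortions tending to one has a subsequence converging locally uniformly to a conformal $\omega$-curve.

Second, a conformal curve is $n$-harmonic and $\mathcal C^1$, and on $\{DF\ne0\}$ it is a smooth conformal immersion with calibrated, hence minimal, image; see \cite{HPP} and \cite[Theorem 1.1]{IP}. By Uhlenbeck's interior $\mathcal C^{1,\alpha}$-estimate \cite{Uhl}, locally uniform convergence of conformal curves implies local $\mathcal C^1$-convergence, and $r\sup_B\|DF\|\le C\diam F(2B)$.

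The next lemma identifies the cases of equality. It uses the fact that the Ricci curvature of $e^{2u}|dx|^2$ in the direction $\nabla u$ is a multiple of the $n$-Laplacian of $u$, which Ma and Qing \cite{MQ} exploited for the opposite sign of the curvature.

\begin{lemma}\label{lem:touch}
Let $F$ be a conformal curve in $\Omega$. Let $v=c+x_n$, or let $v=c+\beta\log|x|$ with $\beta>0$ and $0\notin\Omega$. If $\|DF\|\le e^v$, with equality at some point, then
\[
\|DF\|=e^v
\quad\text{and}\quad
D^2F(\nabla v,\cdot)=|\nabla v|^2DF
\quad\text{in $\Omega$.}
\]
\end{lemma}
\begin{proof}
On $\{DF\ne0\}$ let $u=\log\|DF\|$. The induced metric $e^{2u}|dx|^2$ has Ricci tensor
\[
-(n-2)(D^2u-du\otimes du)-\bigl(\Delta u+(n-2)|\nabla u|^2\bigr)|dx|^2.
\]
Evaluating it on $\nabla u$ and using the Gauss equation of a minimal immersion gives
\begin{equation}\label{eq:gauss}
\mathcal Lu\coloneqq|\nabla u|^2\Delta u+(n-2)D^2u(\nabla u,\nabla u)
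=e^{-2u}\sum_i\bigl|D^2F(\nabla u,e_i)^\perp\bigr|^2\ge0.
\end{equation}
On the other hand, $\mathcal Lv=0$ and $\nabla v\ne0$. At a contact point we have $\nabla u=\nabla v$. Near that point, $\mathcal Lu-\mathcal Lv\ge0$ is therefore a uniformly elliptic linear inequality for $u-v$, with bounded coefficients and no term of order zero. By Hopf's maximum principle, the contact set is open. It is also closed, so $u=v$ in $\Omega$.

Now \eqref{eq:gauss} shows that $D^2F(\nabla u,e_i)$ is tangential. The tangential part of $D^2F(X,Y)$ is $DF(du(X)Y+du(Y)X-\langle X,Y\rangle\nabla u)$, which gives the second identity.
\end{proof}

For an exponential curve, the lemma gives $\partial_nDF=DF$. Hence, after a translation of the target,
\begin{equation}\label{eq:exponential}
F(x)=e^{x_n}\phi(x'),
\end{equation}
where $\phi\colon\R^{n-1}\to\Sph^{m-1}$ is a minimal isometric immersion.

We call a conformal curve in $B_R(0)$ \emph{homogeneous of degree $\alpha>1$} if $\|DF\|(x)=c|x|^{\alpha-1}$ with $c>0$. In this case the lemma gives
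\begin{equation}\label{eq:homogeneous}
F(x)=F(0)+c\alpha^{-1}|x|^\alpha\phi(x/|x|),
\end{equation}
where $\phi\colon\Sph^{n-1}\to\Sph^{m-1}$ is a minimal immersion inducing a metric of constant curvature $\alpha^{-2}$. As in Takahashi's theorem \cite{Tak}, minimality means that $\Delta\phi=-(n-1)\alpha^2\phi$ on the unit sphere. The components of $\phi$ are thus spherical harmonics of some order $k$, and
\begin{equation}\label{eq:degrees}
(n-1)\alpha^2=k(k+n-2).
\end{equation}

For a conformal curve in $B_R(0)$, we write
\[
\Lambda(r)=\max_{|x|\le r}\|DF\|(x)
\quad\text{and}\quad
h(t)=h_F(t)=\log\Lambda(e^t).
\]
The slope of $h$ is the growth exponent mentioned in the introduction.

\begin{lemma}\label{lem:convex}
Let $F$ be a non-constant conformal curve in $B_R(0)$. Then $h$ is finite, non-decreasing, and convex. If $h$ is affine with slope $\beta>0$ on $(-\infty,\log r)$, then $F$ is homogeneous of degree $1+\beta$ in $B_r(0)$.
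\end{lemma}
\begin{proof}
Let $0<r_1<r_2<R$ and $c,\beta>0$ satisfy $\Lambda(r_i)\le cr_i^\beta$ for $i=1,2$. If the maximum of $|x|^{-\beta}\|DF\|$ over $\{r_1\le|x|\le r_2\}$ exceeded $c$, this function would be constant by \Cref{lem:touch}, contrary to the boundary values. Hence $\Lambda(r)\le cr^\beta$ on $[r_1,r_2]$.

If $\Lambda(r_1)=0$, we let $\beta\to\infty$ with $cr_2^\beta$ fixed and find that $F$ is constant in $B_{r_2}(0)$ for every $r_2<R$. Thus $h$ is finite, and the estimate says that $h$ lies below its chords. The last claim is \Cref{lem:touch} in the punctured ball.
\end{proof}

In particular, a non-constant conformal curve in a domain is non-constant on every ball, as is already known from \cite{Iko26,Ili}. We next show that a large growth exponent produces an exponential curve. The argument is modelled on the Wiman--Valiron method \cite{Hay}.

\begin{lemma}\label{lem:conformal-doubling}
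If there is no exponential $\omega$-curve, there is $D\ge1$ such that $\diam F(2B)\le D\diam F(B)$ for every ball $B$ and every conformal $\omega$-curve $F$ in $4B$.
\end{lemma}
\begin{proof}
We may take $B=B_1(0)$ and $F$ non-constant. It suffices to bound the right derivative $h'(\log2)$ by a constant $\beta_0$, since then
\[
\diam F(2B)\le4\Lambda(2)\le4^{1+\beta_0}\Lambda(1/2)\le C4^{\beta_0}\diam F(B).
\]
Suppose instead that there are curves $F_j$ with $\varepsilon_j=1/h_j'(\log2)\to0$. The function $\psi_j=1/h_j'$ is non-increasing on $I=(\log2,\log4)$, with values in $(0,\varepsilon_j]$. The weak-type maximal inequality for the measure $-d\psi_j$ gives $t_j\in[\log\frac52,\log3]$ such that
\[
|\psi_j(t)-\psi_j(t_j)|\le C\varepsilon_j|t-t_j|\quad\text{for all $t\in I$.}
\]
Let $N_j=h_j'(t_j)\to\infty$. Then $|N_j\psi_j(t_j+s/N_j)-1|\le C\varepsilon_j|s|$, and so
\begin{equation}\label{eq:wv}
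h_j(t_j+s/N_j)-h_j(t_j)\to s\quad\text{locally uniformly in $s\in\R$.}
\end{equation}

Let $r_j=e^{t_j}$. Since $h_j$ is strictly increasing on $I$, the maximum $\Lambda_j(r_j)$ is attained on the sphere of radius $r_j$. After a rotation, it is attained at $r_je_n$. The conformal curves
\[
G_j(x)=\frac{N_j}{r_j\Lambda_j(r_j)}\bigl(F_j(r_je_n+r_jx/N_j)-F_j(r_je_n)\bigr)
\]
are defined on balls exhausting $\R^n$ and satisfy $\|DG_j\|(0)=1$. By \eqref{eq:wv},
\[
\log\|DG_j\|(x)\le h_j\bigl(t_j+\log|e_n+x/N_j|\bigr)-h_j(t_j)\to x_n
\]
locally uniformly. A subsequence converges locally in $\mathcal C^1$ to an entire conformal $\omega$-curve $G$ with $\|DG\|\le e^{x_n}$ and equality at the origin. By \Cref{lem:touch}, $G$ is exponential, a contradiction.
\end{proof}

\section{Calibrated cones in low codimension}\label{sec:cones}
The condition $m<2n$ enters only through the following result.

\begin{proposition}\label{prop:cones}
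Let $3\le n\le m<2n$ and let $\omega\in\Lambda^n\R^m$ be a calibration. There is no exponential $\omega$-curve. If there is a homogeneous $\omega$-curve of degree $\alpha>1$, then $(n,m)=(4,7)$.
\end{proposition}

For $m\le2n-2$, the possible links $\phi$ were classified by Moore \cite{Moo}, using Cartan's diagonalization of flat bilinear forms. We need the diagonalization with one more dimension in the target.

\begin{lemma}\label{lem:flat}
Let $V$ be a real vector space of dimension $n-1$ and $E$ a Euclidean space of dimension $n$. Let $B\colon V\times V\to E$ be symmetric and bilinear, with $B(x,x)\ne0$ for $x\ne0$. If $\langle B(x,y),B(z,w)\rangle$ is symmetric in its four arguments, then
\[
B(x,y)=\sum_{a=1}^n\ell_a(x)\ell_a(y)\nu_a
\]
for some $\ell_a\in V^*$ and an orthonormal basis $(\nu_a)$ of $E$.
\end{lemma}
\begin{proof}
Choose $e$ so that $B(e,\cdot)$ has maximal rank, and suppose that $B(e,z)=0$. For every $y$, the vector $B(y,z)$ lies in the image of $B(e,\cdot)$ by maximality, and it is orthogonal to that image by the symmetry. Hence $z=0$. We use $B(e,\cdot)$ to identify $V$ with a hyperplane $\nu^\perp\subset E$, where $|\nu|=1$, and write
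\[
B(x,y)=M_xy+\langle Sx,y\rangle\nu.
\]
The operators $M_x$ and $S$ on $V$ are symmetric, $M_xe=x$, and $Se=0$. The hypothesis gives
\begin{equation}\label{eq:commutator}
[M_x,M_y]=Sy\,(Sx)^T-Sx\,(Sy)^T.
\end{equation}

Suppose first that $V'=\operatorname{im}S$ has dimension at least two. We claim that there is $\mu\in V^*$ with
\begin{equation}\label{eq:mu}
T(x,y)\coloneqq M_xSy-M_ySx=\mu(x)Sy-\mu(y)Sx.
\end{equation}
Let $z\in\ker S$. By \eqref{eq:commutator}, $M_z$ commutes with every $M_x$, and therefore with $\mathfrak{so}(V')$. Being symmetric, it acts on $V'$ as a scalar $\mu(z)$. Thus \eqref{eq:mu} holds for $x=z$, and $\langle T(x,y),z\rangle=\langle Sy,M_zx\rangle-\langle Sx,M_zy\rangle=0$ for all $x,y$.

It remains to define $\mu$ on $V'$, where $T$ is a $V'$-valued two-form. If $\dim V'=2$, every such form is given by \eqref{eq:mu}. Let $\dim V'\ge3$. The Jacobi identity and \eqref{eq:commutator} give
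\[
T(x,y)\cdot Sz+T(y,z)\cdot Sx+T(z,x)\cdot Sy=0
\]
in the symmetric algebra of $V'$. For independent $x,y,z\in V'$, the ideal $(Sx,Sy)$ is prime and does not contain $Sz$. Hence $S^{-1}T(x,y)\in\operatorname{span}(x,y)$. It follows that $S^{-1}T(x,\cdot)$ induces a scalar $\mu(x)$ on $V'/\R x$. Taking the trace shows that $\mu$ is linear, and skew-symmetry gives \eqref{eq:mu}.

By \eqref{eq:commutator} and \eqref{eq:mu}, the symmetric operators
\[
\widetilde M_x=\begin{pmatrix}M_x&Sx\\(Sx)^T&\mu(x)\end{pmatrix}
\]
on $E=V\oplus\R\nu$ commute. Choose a common orthonormal eigenbasis $(\nu_a)$, with eigenvalues $\lambda_a(x)$ and with $\langle e,\nu_a\rangle\ge0$. Then
\[
B(x,y)=\widetilde M_x\widetilde M_ye=\sum_a\langle e,\nu_a\rangle\lambda_a(x)\lambda_a(y)\nu_a,
\]
as required. If $\dim V'\le1$, the operators $M_x$ already commute. We diagonalize $M_xy=M_xM_ye$ in the same way, and $\langle Sx,y\rangle\nu$ is the last term of the sum.
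\end{proof}

\begin{proof}[Proof of \Cref{prop:cones}]
By \eqref{eq:exponential} and \eqref{eq:homogeneous}, either kind of curve gives a minimal isometric immersion $\phi\colon L\to\Sph^{m-1}$ whose cone is $\omega$-calibrated. Here $L$ has dimension $n-1$ and a metric $g$ of constant curvature $\kappa$, where $\kappa=0$ or $\kappa=\alpha^{-2}<1$. We regard $\R^m$ as a subspace of $\R^{2n-1}$ and extend $\omega$ by orthogonal projection. Then the normal bundle $N$ of $L$ in $\Sph^{2n-2}$ has rank $n-1$. Let $A$ be the second fundamental form.

\emph{Step 1: if $A(e,\cdot)$ has rank at most two, its two largest singular values are equal.}
Write $A(e,\cdot)=\sigma_1\langle f_1,\cdot\rangle\xi_1+\sigma_2\langle f_2,\cdot\rangle\xi_2$, where $\sigma_i\ge0$, the normal vectors $\xi_1,\xi_2$ are orthonormal, and $(f_1,\dots,f_n)$ is an oriented orthonormal basis of the tangent space of the cone. This linear map is the derivative of the Gauss map of the cone in the direction $e$. The Gauss map takes values in the set where $\omega$, as a function on the Grassmannian, is maximal. Hence the Hessian of $\omega$ vanishes in this direction. Computing it along the curve of planes which rotates $f_i$ toward $\xi_i$ at speed $\sigma_i$, we get
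\[
-\sigma_1^2-\sigma_2^2+2\sigma_1\sigma_2\,\omega(\xi_1,\xi_2,f_3,\dots,f_n)=0.
\]
Since $\omega$ is a calibration, $\sigma_1=\sigma_2$.

\emph{Step 2: the form $A$ is determined up to isometries.}
Let $E=N\oplus\R\zeta$, with $\zeta$ a parallel unit section, and let $B=(1-\kappa)^{-1/2}A+g\zeta$. By the Gauss equation, \Cref{lem:flat} applies to $B$ at each point. Write $\zeta=\sum_ac_a\nu_a$. The identities $\langle B,\zeta\rangle=g$ and $\operatorname{tr}B=(n-1)\zeta$ become
\[
\sum_ac_a\ell_a^2=g
\quad\text{and}\quad
|\ell_a|^2=(n-1)c_a.
\]
Thus $c_a\ge0$, and the forms $\theta_a=\sqrt{c_a}\,\ell_a$ map the tangent space isometrically onto a hyperplane $\tau^\perp\subset\R^n$, where $|\tau|=1$. Changing the signs of the $\ell_a$, we may assume $\tau_a\ge0$. We have
\begin{equation}\label{eq:tau}
(n-1)c_a^2=|\theta_a|^2=1-\tau_a^2.
\end{equation}
Let $\xi_a=\nu_a-c_a\zeta$ be the projection of $\nu_a$ to $N$. By \eqref{eq:tau}, $(n-1)|\xi_a|^2=n-2+\tau_a^2>0$.

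If $\tau_a=0$, then the coordinate vector $e_a$ lies in $\tau^\perp$ and $A(e_a,\cdot)$ has rank one, contrary to Step 1. Hence $0<\tau_a<1$ and $c_a>0$ for all $a$. For $a\ne b$ and $e=\tau_be_a-\tau_ae_b\in\tau^\perp$, we have
\[
(1-\kappa)^{-1/2}A(e,\cdot)=\frac{\tau_b}{c_a}\theta_a\otimes\xi_a-\frac{\tau_a}{c_b}\theta_b\otimes\xi_b.
\]
By Step 1, this map is zero or a similarity between two planes. In either case the two summands have the same norm. Indeed, in the second case $\xi_a,\xi_b$ are the images of the basis dual to the two covectors, and dual bases of a plane satisfy $|f_1||f_1^*|=|f_2||f_2^*|$. By \eqref{eq:tau}, the equality of the norms reads
\[
\tau_b^2(n-2+\tau_a^2)=\tau_a^2(n-2+\tau_b^2).
\]
Therefore $\tau_a=c_a=n^{-1/2}$ for all $a$. We conclude that $\sum_a\theta_a=0$, $\sum_a\xi_a=0$, and
\begin{equation}\label{eq:normalform}
A=\sqrt{n(1-\kappa)}\sum_a\theta_a^2\,\xi_a,
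\qquad
\langle\theta_a,\theta_b\rangle=\langle\xi_a,\xi_b\rangle=\delta_{ab}-\frac1n.
\end{equation}
In particular, the values of $A$ span $N$, so $m=2n-1$.

\emph{Step 3: the structure equations.}
In smooth orthonormal frames, $A$ takes values in a single orbit of $\mathrm O(n-1)\times\mathrm O(n-1)$. Hence $\theta_a$ and $\xi_a$ can locally be chosen smoothly. Write
\[
\nabla\theta_a=\sum_bW_{ab}\otimes\theta_b
\quad\text{and}\quad
\nabla\nu_a=\sum_bU_{ab}\otimes\nu_b,
\]
where $W$ and $U$ are skew-symmetric matrices of one-forms with zero row sums. The $\nu_a$-component of the Codazzi equation for $B=\sqrt n\sum_a\theta_a^2\nu_a$ is
\[
d\theta_a\otimes\theta_a+\sum_{b\ne a}(W_{ab}\wedge\theta_a-U_{ab}\wedge\theta_b)\otimes\theta_b=0.
\]
The only linear relation among the $\theta_b$ is $\sum_b\theta_b=0$, so each of the $n-1$ brackets equals $d\theta_a$. Summing them gives $(n-1)d\theta_a=-\sum_bU_{ab}\wedge\theta_b$. We also have $d\theta_a=\sum_bW_{ab}\wedge\theta_b$. By the uniqueness of the Levi-Civita connection, $U=-(n-1)W$.

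Let $\Theta_{ab}=\theta_a\wedge\theta_b$. The curvature of $L$ and the Ricci equation for \eqref{eq:normalform} give
\[
dW-W\wedge W=-\kappa\Theta
\quad\text{and}\quad
dU-U\wedge U=(1-\kappa)\Theta.
\]
Eliminating $U$, we obtain
\begin{equation}\label{eq:structure}
W\wedge W=\frac{n\kappa-1}{n(n-1)}\Theta
\quad\text{and}\quad
dW=-\frac{1+n(n-2)\kappa}{n(n-1)}\Theta.
\end{equation}
We now express these matrices in a fixed orthonormal basis of $\tau^\perp$. Then $\Theta_{ij}=\eta_i\wedge\eta_j$ for an orthonormal coframe $\eta_1,\dots,\eta_{n-1}$ with connection matrix $W$.

Let $n\ge5$. The second equation in \eqref{eq:structure} gives $d(\eta_i\wedge\eta_j)=0$. Then $d\eta_i\wedge\eta_i\wedge\eta_j=0$ for all $j$. Since $\dim L\ge4$, we get $d\eta_i=\gamma_i\wedge\eta_i$ for some one-forms $\gamma_i$, and $(\gamma_i+\gamma_j)\wedge\eta_i\wedge\eta_j=0$. For fixed $k$, the $\eta_k$-components of the forms $\gamma_i$ with $i\ne k$ are pairwise opposite. There are at least three of them, so they vanish. Thus $d\eta_i=0$ and $W=0$, which contradicts \eqref{eq:structure}.

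Let $n=3$. Then $W\wedge W=0$, so $\kappa=1/3$. The curve is homogeneous, and $k=2$ in \eqref{eq:degrees}. Hence $F(-x)=F(x)$. This contradicts $\star F^*\omega>0$ off the origin, because $x\mapsto-x$ reverses the orientation of $\R^3$.

Thus $(n,m)=(4,7)$, and it remains to exclude $\kappa=0$. Write $W_{ij}=w_k$ for cyclic $(i,j,k)$. If $\kappa=0$, the first equation in \eqref{eq:structure} reads $w_i\wedge w_j=\frac1{12}\eta_i\wedge\eta_j$, so $w_i=\lambda\eta_i$ with $\lambda^2=\frac1{12}$. Then $d\eta_k=-2\lambda\,\eta_i\wedge\eta_j$ and $dW=-\frac16\Theta$. The second equation requires $dW=-\frac1{12}\Theta$, a contradiction.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}
In the next three lemmas, $\omega$ is a calibration without exponential curves and $D$ is the constant of \Cref{lem:conformal-doubling}. The use of compactness to pass from $K=1$ to $K>1$ follows \cite{MRV,HPP,IP}. The difficulty here is that a curve is not known in advance to be non-constant on small balls, and that its limits may be branched.

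Given a curve $F$, write $\delta(B)=\diam F(B)$. We call a ball $B$ \emph{good} if $0<\delta(2B)\le2D\,\delta(B)$.

\begin{lemma}\label{lem:doubling}
There is $K>1$ such that, for every non-constant $K$-quasiregular $\omega$-curve, every ball $B$ with $10B\subset\Omega$ is good.
\end{lemma}
\begin{proof}
Let $Q=16(2D)^8$. We call a ball $B_0\Subset\Omega$ \emph{controlled} if $0<\delta(B_0)\le Q\,\delta(\frac12B_0)$. We first choose $K>1$ so that the following holds.
\begin{itemize}
\item[$(*)$] If $B_0$ is controlled and has radius $r_0$, then every ball $B$ of radius at least $r_0/16$ with $4B\subset B_0$ is good.
\end{itemize}
If no such $K$ existed, we could take counterexamples with $K_j\to1$, normalized so that $B_0=B_1(0)$, $F_j(0)=0$, and $\delta(\frac12B_0)=1$. A subsequence would converge to a non-constant conformal curve $G$ in $B_0$, and the balls would converge to a ball $B$ with $4B\subset B_0$. By \Cref{lem:convex,lem:conformal-doubling}, $0<\diam G(2B)\le D\diam G(B)$. The balls would then be good for large $j$, a contradiction.

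Let $\mathcal U$ be the open set of points having a neighborhood in which every ball is good. If $B$ is good and $2B\Subset\Omega$, then $2B$ is controlled, so $\frac12B$ is good by $(*)$. Combining this with $(*)$ shows that $\frac12B_0\subset\mathcal U$ for every controlled ball $B_0$. Consequently,
\begin{equation}\label{eq:decay}
\delta(B_{2^{-j}r}(x))\le Q^{-j}\delta(B_r(x))
\quad\text{if $x\notin\mathcal U$, $B_r(x)\Subset\Omega$, and $j\ge0$.}
\end{equation}
Thus $F$ has classical differential zero at every point outside $\mathcal U$. Since $F$ is non-constant, $\mathcal U\ne\emptyset$.

We claim that $B=B_s(x)$ is good whenever $10B\subset\mathcal U$. Suppose that all balls of radius $s/2$ centered in $4B$ are good. Any point of $4B$ is reached from $x$ in eight steps of length less than $s/2$. At each step, the value of $\delta$ on the ball of radius $s/2$ grows by a factor of at most $2D$. Hence $0<\delta(4B)\le Q\,\delta(\frac12B)$, so $4B$ is controlled and $B$ is good. Therefore, if $B$ is not good, some ball of half the radius centered in $4B$ is not good. Iterating, we find such balls shrinking to a point of $\overline{8B}\subset\mathcal U$. This is impossible, and the claim follows.

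Finally, suppose that $\mathcal U\ne\Omega$. Choose $B_\rho(z)\subset\mathcal U$ and $x\in\partial B_\rho(z)\setminus\mathcal U$ with $B_{2\rho}(x)\Subset\Omega$. Let $q=11/12$, and let $B^i$ be the ball with center $x+q^i(z-x)$ and radius $q^i\rho/10$. Then $10B^i\subset\mathcal U$ and $B^i\subset2B^{i+1}$. Since $q^8<1/2$, the claim gives
\[
\delta(B_{2^{1-j}\rho}(x))\ge\delta(B^{8j})\ge(2D)^{-8j}\delta(B^0)>0.
\]
This contradicts \eqref{eq:decay} for large $j$. Hence $\mathcal U=\Omega$.
\end{proof}

For a curve defined near the origin, we consider the rescalings
\[
F^t(x)=\frac{F(e^tx)-F(0)}{\diam F(B_{e^t}(0))},
\]
so that $(F^t)^s=F^{t+s}$. Let $\mathcal X$ be the space of entire conformal $\omega$-curves with $G(0)=0$ and $\diam G(B_1(0))=1$. It is compact under locally uniform convergence by \Cref{lem:conformal-doubling}. Similarly, \Cref{lem:doubling} implies the following.
\begin{itemize}
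\item[$(**)$] Let $F_j$ be non-constant $K_j$-quasiregular $\omega$-curves in domains $\Omega_j\ni0$. If $K_j\to1$ and $e^{-t_j}\dist(0,\partial\Omega_j)\to\infty$, then a subsequence of $F_j^{t_j}$ converges locally uniformly to an element of $\mathcal X$.
\end{itemize}

The function $\mathcal N(G)=h_G(1)-h_G(0)\ge0$ is continuous on $\mathcal X$, and $s\mapsto\mathcal N(G^s)$ is non-decreasing by \Cref{lem:convex}. Suppose that $\mathcal N(G^s)=\beta$ for all $s$. Then $h_G$ is affine with slope $\beta$. If $\beta>0$, the curve $G$ is homogeneous. If $\beta=0$, it is Lipschitz, and hence linear by \cite{Iko25}. In both cases $G$ has no zero on the unit sphere.

For $K>1$ there is no exact monotonicity. However, the growth exponent cannot cross the gaps between the degrees in \eqref{eq:degrees} in the wrong direction. This is the usual argument for gradient-like flows; see Conley \cite{Con}.

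\begin{lemma}\label{lem:discrete}
There is $K>1$ such that every non-constant $K$-quasiregular $\omega$-curve is discrete.
\end{lemma}
\begin{proof}
Otherwise there are non-constant curves $F_j$, with $K_j\to1$, having a non-isolated zero at the origin. For fixed large $j$, there is a sequence $t\to-\infty$ along which $F_j^t$ has a zero on the unit sphere. By \Cref{lem:doubling}, \eqref{eq:caccioppoli}, and \eqref{eq:holder}, a subsequence converges locally uniformly. We choose two of its parameters $t_j'<t_j-j$ such that $e^{-t_j}\dist(0,\partial\Omega_j)\ge j$ and $|F_j^{t_j}-F_j^{t_j'}|\le1/j$ on $B_j(0)$. By $(**)$, we may assume that $F_j^{t_j}$ and $F_j^{t_j'}$ converge to the same $G\in\mathcal X$.

Since $G$ has a zero on the unit sphere, $\mathcal N(G^s)$ is not constant in $s$. Choose $s_0>0$ and $\beta$ such that
\[
\mathcal N(G^{-s_0})<\beta<\mathcal N(G^{s_0})
\]
and such that $\alpha=1+\beta$ does not satisfy \eqref{eq:degrees} for any integer $k$.

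The value $\mathcal N(G)$ depends only on the restriction of $G$ to $\overline{B_3(0)}$. By Tietze's theorem, we may extend $\mathcal N$ continuously to $\mathcal C(\overline{B_3(0)},\R^m)$. The functions $a_j(t)=\mathcal N(F_j^t)$ are continuous, and for large $j$ they satisfy
\[
a_j(t_j'+s_0)>\beta>a_j(t_j-s_0).
\]
Let $u_j$ be the first point after $t_j'+s_0$ at which $a_j=\beta$. We have $a_j(t_j'+s)\to\mathcal N(G^s)>\beta$ locally uniformly in $s\ge s_0$, so $u_j-t_j'\to\infty$.

By $(**)$, a subsequence of $F_j^{u_j}$ converges to some $H\in\mathcal X$. It satisfies $\mathcal N(H)=\beta$ and $\mathcal N(H^s)\ge\beta$ for all $s\le0$. By monotonicity, $\mathcal N(H^s)=\beta$ for $s\le0$. \Cref{lem:convex} now shows that $H$ is homogeneous of degree $1+\beta$ in the unit ball. This contradicts the choice of $\beta$.
\end{proof}

\begin{lemma}\label{lem:injective}
Suppose in addition that there is no homogeneous $\omega$-curve of degree $\alpha>1$. Then every entire conformal $\omega$-curve is affine, and there are $K,R>1$ such that every non-constant $K$-quasiregular $\omega$-curve satisfies \eqref{eq:qs}.
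\end{lemma}
\begin{proof}
Let $G\in\mathcal X$, and let $\beta=\lim_{s\to\infty}\mathcal N(G^s)$, which is finite by compactness. A blow-down $H=\lim_jG^{s_j}$, where $s_j\to\infty$, satisfies $\mathcal N(H^s)=\beta$ for all $s$. The hypothesis forces $\beta=0$. Then $\mathcal N(G^s)=0$ for all $s$, so $G$ is linear and $|G(x)|=|x|/2$.

To prove \eqref{eq:qs}, we take $x=0$ and $r=e^t$. By $(**)$, if $K$ is close to one and $R$ is large, then $F^t$ is within $1/6$ of an element of $\mathcal X$ on the closed unit ball. Thus $|F^t|\le2/3$ on that ball and $|F^t|\ge1/3$ on its boundary.
\end{proof}

\begin{proof}[Proof of \Cref{thm:criterion}]
\Cref{lem:doubling} shows that (i) implies (iii). Iterating (iii) gives (ii), and (ii) implies (i) by \eqref{eq:exponential}. Discreteness is \Cref{lem:discrete}.

For the rank, let $Y=\{DF\ne0\}$ and $20B\subset\Omega$. By \eqref{eq:caccioppoli}, (iii), and \eqref{eq:holder}, we have $0<\int_{2B}\|DF\|^n\le C\int_B\|DF\|^n$. By \eqref{eq:caccioppoli} and the Sobolev--Poincar\'e and Cauchy--Schwarz inequalities,
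\[
\int_B\|DF\|^n\le\frac{C}{|2B|}\Bigl(\int_{2B}\|DF\|^{n/2}\Bigr)^2
\le C\frac{|Y\cap2B|}{|2B|}\int_{2B}\|DF\|^n.
\]
Hence $Y$ has positive lower density at every point of $\Omega$, and so it has full measure. By \eqref{eq:qr}, $DF$ has rank $n$ almost everywhere in $Y$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:main} (a)]
If $n=2$, then $m\le3$ and $\omega$ is simple. As in the proof of \Cref{thm:simple}, the claim reduces to the corresponding facts for quasiregular mappings \cite{Res}.

If $n\ge3$, then \Cref{prop:cones} and \Cref{thm:criterion} give an admissible constant $K_\omega>1$ for each calibration $\omega$. A $K$-quasiregular $\omega'$-curve satisfies
\[
\star F^*\omega\ge\bigl(K^{-1}-|\omega-\omega'|\bigr)\|DF\|^n.
\]
Thus $\sqrt{K_\omega}$ is admissible for all $\omega'$ near $\omega$. The set of calibrations in $\Lambda^n\R^m$ is compact, so one constant works for all of them.
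\end{proof}

\begin{proof}[Proof of \Cref{thm:injective}]
The positive part follows from \Cref{prop:cones}, \Cref{lem:injective}, and the covering argument just given.

Local injectivity fails for $n=2$ because of $z\mapsto z^2$, and for $m\ge2n$ by \Cref{thm:main} (b). For $(n,m)=(4,7)$, we use the Lagrangian immersion $\phi\colon\Sph^3\to\Sph^6$ of constant curvature $1/16$ into the nearly K\"ahler sphere \cite{Eji,DVV}. It multiplies lengths by four, and its components are spherical harmonics of order six. Cones over Lagrangian submanifolds of $\Sph^6$ are coassociative; see \cite{Lot}. With a suitable orientation, $F(x)=|x|^4\phi(x/|x|)$ is therefore a conformal curve for the coassociative calibration, and $F(-x)=F(x)$.
\end{proof}

\begin{proof}[Proof of \Cref{cor:manifolds}]
Fix $x\in M$, and choose charts in which the metrics are standard at $x$ and $F(x)$. By continuity, $F$ is a $K(n,m)$-quasiregular curve for the constant form $\omega_{F(x)}$ in a small ball around $x$. By \Cref{thm:main}, it is constant or discrete there. The two alternatives define disjoint open sets that cover $M$, and connectedness finishes the proof.
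\end{proof}

\end{document}
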